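# Joint Splitting of Billiard Sequences and the Optimal Rate of Splitting

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A particle in the unit cube $D^{n+1}$ can be returned from the walls in two ways. If it is carried to the opposite wall, each coordinate performs a rotation, and the Poincaré section of the orbit is a sequence of fractional parts $\{\alpha+k\beta\}$. If it is reflected elastically, each coordinate performs a libration. In the second case the impacts on a fixed pair of opposite walls form the *billiard sequence* $x_k\in D^n$.

Shahverdian [1] reduced the second kind of motion to the first, one coordinate at a time. His main theorem states that a single coordinate of $x_k$ splits into countably many rotations of circles, provided its reduced frequency is irrational and lies in $(1/2,1)$. He also gave the density left over after finitely many steps of his splitting. The partition of time there depends on the coordinate, so it does not describe the motion of the point $x_k$ itself. Whether another splitting could be faster was not considered.

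The main result of this paper is that the whole vector sequence splits into rotations of $n$-dimensional tori, by one partition of time and for every nonresonant direction. We also bound the least density that $m$ rotations can leave over, from both sides:

- It is $O(m^{-1+\delta})$ uniformly in the direction, and for $n\ge2$ the exponent $1$ is best possible.
- In the three-dimensional cube it equals $m^{-5/2+o(1)}$ for almost every direction.
- For one coordinate it is governed by the continued fraction denominators of the frequency, which may be any irrational number.

The closest other work concerns bounded remainder sets. Kesten [2] and Liardet [3] determined the intervals and coordinate boxes with this property. Rauzy [4] and Ferenczi [5] related it to induced translations, and domains carrying such translations were constructed in [6, 7]. Grepstad and Lev [8] proved that parallelepipeds with edges in $\mathbb Z\beta+\mathbb Z^n$ have bounded remainder. The lattice argument for this fact in [9], which goes back to Duneau and Oguey, underlies our Lemma 1(a). For recent tessellations attached to toral translations see [10]. These constructions fit a set to the translation. Here the sets are prescribed by the reflection law, and the question is how many pieces they require. I know of no earlier lower bounds for this problem, and of no earlier rates for $n\ge2$.

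## 2. Main results

Put $\langle x\rangle=\operatorname{dist}(x,\mathbb Z)$ and, as in [1], $\|x\|=2\langle x\rangle$. Unfolding an orbit with direction $\theta$ shows that its $l$-th billiard sequence is
$$x_k=(\|\alpha_1+k\beta_1\|,\dots,\|\alpha_n+k\beta_n\|),\qquad k\in\mathbb N. \tag{1}$$
Here $\beta_i=\omega_i/2$, and the reduced frequencies $\omega_i$ are the ratios $|\theta^{(j)}/\theta^{(l)}|$, $j\ne l$. We always assume that $\beta$ is *nonresonant*, meaning that $1,\beta_1,\dots,\beta_n$ are rationally independent. As in [1], the orbit avoids the ribs of the cube, so $2(\alpha_i+k\beta_i)\notin\mathbb Z$.

Call a set $\{\nu(1)<\nu(2)<\cdots\}\subset\mathbb N$ a *rotation* if
$$x_{\nu(k)}=a+B\{\alpha'+k\gamma\}\qquad(k=1,2,\dots) \tag{2}$$
for some $a,\alpha'\in\mathbb R^n$, an invertible matrix $B$ and a nonresonant $\gamma$. Fractional parts are taken coordinatewise. For $n=1$ these are the subsequences of [1]. Every rotation has a positive density (Lemma 1). Let $E(m)$ be the infimum of the density of $\mathbb N\setminus\bigcup N_j$ over **all** families of at most $m$ pairwise disjoint rotations $N_j$.

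**Theorem 1.** *Let $n\ge1$ and $0<\delta<1$. For every sequence (1) there is a partition of $\mathbb N$ into rotations $N_1,N_2,\dots$ such that*
$$\operatorname{dens}\Big(\mathbb N\setminus\bigcup_{j\le m}N_j\Big)\le C\,m^{-1+\delta}\qquad(m\ge1),$$
*where $C$ depends only on $n$ and $\delta$. No finite partition into rotations exists.*

In the mechanical language of [1] this reads as follows.

**Corollary 1.** *The boundary motion of any conditionally periodic libration in $D^{n+1}$ splits, in all coordinates at once, into countably many discrete uniform rotations of $n$-dimensional tori. Finitely many never suffice.*

The exponent in Theorem 1 cannot be improved.

**Theorem 2.** *Let $n\ge2$ and $\varphi(m)\to\infty$. For a residual set of $\beta\in\mathbb R^n$ and every admissible $\alpha$, we have $E(m)\ge 1/(m\varphi(m))$ for infinitely many $m$.*

Typical directions in the sense of measure behave better. Suppose that for each $\delta>0$ there is $c>0$ such that
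$$k^{1+\delta}\prod_i\langle k\beta_i\rangle\ge c,\qquad \langle h\cdot\beta\rangle\prod_i\max(1,|h_i|)^{1+\delta}\ge c \tag{3}$$
for all $k\in\mathbb N$ and all nonzero $h\in\mathbb Z^n$. Almost every $\beta$ satisfies (3), by the Borel–Cantelli lemma. So does every nonresonant $\beta$ with algebraic coordinates, by Schmidt's theorems [11].

**Theorem 3.** *Let (3) hold. If $n=2$, then*
$$E(m)=m^{-5/2+o(1)}.$$
*If $n\ge3$, then $c\,m^{-2}\le E(m)\le m^{-\kappa+o(1)}$, where $\kappa=(n^2+1)/(n^2-n)$ and $c=c(\beta)>0$.*

For example, the exponent is $5/2$ for the direction $(1,\sqrt2,\sqrt3)$. For $n\ge3$ I have not determined the exact exponent under (3).

The last theorem applies to any one coordinate of (1) whose frequency is irrational.

**Theorem 4.** *Let $n=1$, and let $q_0=1,q_1,q_2,\dots$ be the denominators of the convergents of $\beta$. Then*
$$\frac1{2q_{52m}}\le E(m)\le\frac2{q_{\lfloor m/2\rfloor}}\qquad(m\ge1).$$
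*One partition of $\mathbb N$ into rotations achieves the upper bound for all $m$.*

The constants are not optimized. For almost every $\beta$, $\log q_k$ grows linearly, so no splitting can beat the exponential order found in [1]. In general $E(m)$ decays faster than every exponential if and only if $k^{-1}\log q_k\to\infty$. This condition should replace the Liouville hypothesis in [1, Theorem 4(c)]: it fails for Liouville numbers whose large partial quotients are separated by sufficiently long runs of ones.

**Corollary 2.** *For almost every libration in $D^3$, the least number of rotations leaving density at most $\varepsilon$ has order $\log(1/\varepsilon)$ for each coordinate. For the boundary point itself it is $\varepsilon^{-2/5+o(1)}$.*

## 3. Proofs

### 3.1. Description of all rotations

Let $y_k$ be the representative of $\alpha+k\beta$ in $(-\frac12,\frac12)^n$. It lies in one of the $2^n$ open cubes of side $\frac12$ cut out by the coordinate hyperplanes. We call these cubes *cells*. On each cell the map $y_k\mapsto x_k$ is linear and invertible. Volume is denoted by $|\cdot|$.

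Consider the unimodular lattice
$$\Lambda=\{(k\beta-j,\,k):k\in\mathbb Z,\ j\in\mathbb Z^n\}\subset\mathbb R^n\times\mathbb R,$$
and let $p$ and $t$ be the projections to the two factors. The dual lattice consists of the vectors $(h,\,j-h\cdot\beta)$ with $h\in\mathbb Z^n$, $j\in\mathbb Z$. So nonresonance says that no proper subspace spanned by lattice vectors contains the time axis. Hence $p$ is injective on every such subspace, and on $\Lambda$.

A *frame* is a tuple $w_0,\dots,w_n\in\Lambda$ with these properties:

- $t(w_0)>0$, and $t(w_i)\ge0$ for $i\ge1$;
- the matrix $B$ with columns $b_i=-p(w_i)$, $1\le i\le n$, is invertible;
- $\gamma=B^{-1}p(w_0)$ lies in $(0,1)^n$.

A *window* of the frame is a translate $P$ of $B[0,1]^n$. We have $w_0+\sum\gamma_iw_i=(0,T)$, and the frame generates a sublattice $L$ of index $I$, where
$$T=t(w_0)+\sum_{i\ge1}\gamma_i\,t(w_i),\qquad I=T\,|P|. \tag{4}$$
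The vector $\gamma$ is nonresonant, by the property of the time axis just noted.

**Lemma 1.** *(a) Let a window $P=a+B[0,1]^n$ lie in a closed cell. Then $\{k:y_k\in a+B[0,1)^n\}$ splits into $I$ rotations, one for each coset of $L$. Each has density $1/T=|P|/I$. The same holds with $(0,1]^n$ in place of $[0,1)^n$.*

*(b) Every rotation differs from one of these by a finite set.*

*Proof.* (a) Write a point of the coset $c+L$ as $\lambda=c+kw_0+\sum j_iw_i$. Then
$$\alpha+p(\lambda)=a+B(\alpha'+k\gamma-j),$$
where $\alpha'$ depends only on $c$. This point lies in $a+B[0,1)^n$ exactly when $j=\lfloor\alpha'+k\gamma\rfloor$. The corresponding times $t(\lambda)=kT+O(1)$ increase strictly with $k$. After a shift of $k$, the positive ones therefore satisfy (2). For $(0,1]^n$, use $1-\{-u\}$ in place of $\{u\}$.

(b) Take $\gamma\in(0,1)^n$ in (2). Fix $i$ and write
$$x^{(i)}_{\nu(k)}=2\sigma_k\big(\alpha_i+\nu(k)\beta_i-j_k\big),\qquad\sigma_k=\pm1,\quad j_k\in\mathbb Z.$$
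Apply a $\mathbb Q$-linear map $\phi:\mathbb R\to\mathbb Q$ with $\phi(1)=0$ and $\phi(\beta_i)=1$. The increments of (2) take finitely many values, so $\sigma_k(\phi(\alpha_i)+\nu(k))$ has bounded increments. Since $\nu(k)\to\infty$, the sign $\sigma_k$ is eventually constant.

Thus for large $k$ the points $y_{\nu(k)}$ stay in one cell, and $y_{\nu(k)}=a+B\{\alpha'+k\gamma\}$ with new $a$ and $B$. They are dense in $a+B[0,1]^n$, so this set lies in the closed cell.

Put $\lambda_k=(y_{\nu(k)}-\alpha,\nu(k))\in\Lambda$. Then $p(\lambda_{k+1}-\lambda_k)=B(\gamma-e)$ with $e\in\{0,1\}^n$, and every $e$ occurs infinitely often. Hence $B\gamma=p(w_0)$ and $Be_i=-p(w_i)$ for lattice vectors $w_0,\dots,w_n$. Also $t(w_0)>0$, because $w_0$ is an increment of $\lambda_k$.

If $t(w_i)<0$, rewrite the $i$-th fractional part as $\{u\}=1-\{-u\}$, which is valid for all large $k$. Repeating the argument then replaces $w_i$ by $-w_i$. We obtain a frame. By the injectivity of $p$, for large $k$,
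$$\lambda_k=c+kw_0+\sum_i\lfloor\alpha'_i+k\gamma_i\rfloor w_i$$
with a fixed $c\in\Lambda$, as in (a). ∎

The lower bounds use the following consequence. Let $m$ disjoint rotations have windows $P_j$, cosets $c_j+L_j$, indices $I_j$ and densities $d_j$, and put $\varepsilon=1-\sum d_j$. Choose a coset $z$ of $\bigcap L_j$ uniformly at random, and *retain* $P_j$ if $z\subset c_j+L_j$. This happens with probability $1/I_j$.

For every $K$, the points $p(\lambda)$ with $\lambda\in z$ and $t(\lambda)>K$ are dense in $\mathbb R^n$. Since the rotations are disjoint, it follows that:

**(P)** *The retained windows have disjoint interiors, and the expected volume they leave uncovered in the cells is $\varepsilon$.*

### 3.2. The joint splitting

Fix $s\in(\frac12,1)$. Constants in this subsection do not depend on $\alpha$ or $\beta$.

A *dissection* of $U$ is a countable family of parallelepipeds $R_k$ with disjoint interiors whose union is $U$ up to a null set. Put
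$$\mu(U)=\inf\sum_k|R_k|^s,$$
where the infimum is over all dissections. Then $\mu(U)\ge|U|^s$, $\mu$ is subadditive over disjoint unions, and an affine map multiplies $\mu$ by $|\det|^s$. The aim is to halve $\mu$ repeatedly by removing windows of bounded index.

A parallelepiped is *adapted* to an orthonormal basis $f$ if its edge matrix in that basis can be taken upper triangular with positive diagonal.

**Lemma 2.** *(a) For every $f$, each convex polytope has a dissection into adapted parallelepipeds with $\sum|R_k|^s<\infty$.*

*(b) There is $C_0=C_0(n,s)\ge1$ such that $\mu(R\setminus P)\le C_0|R\setminus P|^s$ for all parallelepipeds $R,P$.*

*Proof.* (a) We use induction on $n$, the case $n=1$ being trivial. In the coordinates of $f$, cut the polytope into finitely many sets
$$\{x'\in K',\ a(x')\le x_1\le a(x')+b(x')\},$$
where $K'$ is a convex polytope, $a$ and $b$ are affine, and $b\ge0$ on $K'$. Dissect $K'$ by induction.

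On one piece $R'$, take edge coordinates $y\in[0,1]^{n-1}$ with origin at a vertex where $b$ is least. Then $b=c_0+\sum c_iy_i$ with $0\le c_i\le\max b$. Stack these summands in the direction $x_1$. The part over $R'$ becomes one adapted parallelepiped and $n-1$ wedges
$$\{x_1=a_i(y)+c_iv,\ 0\le v\le y_i\}$$
with $a_i$ affine. Parts of volume zero are discarded.

The triangle $0\le v\le y_i\le1$ dissects into $2^{k-1}$ coordinate squares of side $2^{-k}$, $k\ge1$. These give adapted parallelepipeds in the wedge. Their contribution is $(c_i|R'|)^s\sum_k2^{k-1}4^{-ks}$, and the series converges because $s>\frac12$. Now sum over $R'$.

(b) By (a) and affine invariance, $\mu(\Delta)=C|\Delta|^s$ for all simplices $\Delta$. The set $R\setminus P$ splits into at most $2n$ convex polytopes with at most $4n$ facets each, hence into boundedly many simplices. ∎

The next lemma supplies the windows. Its choice of basis is modelled on Korkine–Zolotarev reduction.

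**Lemma 3.** *Let $\mathcal A$ be a finite set of upper triangular $n\times n$ matrices with positive diagonal, and let $\rho>0$. There is $M=M(\mathcal A,\rho)$ with the following property. Give $\mathbb R^n$ any Euclidean norm in which nonzero integer vectors are longer than $1$. Then there is an orthonormal basis $f$ such that, for each $A\in\mathcal A$, some frame of index at most $M$ satisfies $|b_j-\sum_iA_{ij}f_i|\le\rho$ for all $j$.*

*Proof.* Let $\tau\le\frac14$ be small in terms of $\mathcal A$ and $\rho$. We construct $f$ together with a basis $u_1,\dots,u_{n+1}$ of $\Lambda$.

Suppose $V_{j-1}=\operatorname{span}(u_1,\dots,u_{j-1})$ has been chosen, with $p(V_{j-1})=\operatorname{span}(f_1,\dots,f_{j-1})$. Project $\Lambda$ along $V_{j-1}$ to a lattice $\Lambda_j$ in $\{f_1,\dots,f_{j-1}\}^\perp\times\mathbb R$. For $j\le n$, Minkowski's theorem gives nonzero vectors of $\Lambda_j$ with $|p|\le\tau^j$ and $t\ge0$. Take a primitive one with least $t$, and write it as
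$$v_j=(r_jf_j,\,t_j),\qquad |f_j|=1,\quad 0\le r_j\le\tau^j.$$
Lift it to $u_j\in\Lambda$. We have $r_j>0$, since $p$ is injective on $V_j$. Finally, let $v_{n+1}=(0,t_{n+1})$ with $t_{n+1}>0$ generate $\Lambda_{n+1}$, lift it to $u_{n+1}$, and put $r_{n+1}=0$.

For $j\le n$ set $\sigma_j=t_j/r_j$ and $g_j=(f_j,\sigma_j)$. The hypothesis on the norm gives $t_1>0$. Suppose $t_j>0$. Reducing the image of $u_{j+1}$ in $\Lambda_j$ modulo $v_j$ gives a nonzero vector $v_{j+1}+cg_j\in\Lambda_j$ with $|t_{j+1}+c\sigma_j|\le t_j/2$. By the minimality of $t_j$,
$$\tau^j<r_{j+1}+|c|\le\tau^{j+1}+\tfrac12\tau^j+t_{j+1}/\sigma_j.$$
By induction all $t_j$ are positive, and
$$t_{j+1}>\tfrac14\tau^j\sigma_j,\qquad \sigma_1\le\dots\le\sigma_n. \tag{5}$$

Put $K=4n(1+\max|A_{ij}|)$, with the maximum over all of $\mathcal A$, and $K_j=\lceil K\tau^{-j}\rceil$. Let $w_0=u_1$. Add to $K_ju_{j+1}$ suitable integer multiples of $u_j,\dots,u_1$, in that order, to obtain
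$$w_j=K_jv_{j+1}-\sum_{i\le j}A'_{ij}g_i,\qquad |A'_{ij}-A_{ij}|\le\tau.$$
By (5), $t(w_j)\ge0$. The numbers $k_j=K_jr_{j+1}$ are $O(\tau)$, so in the basis $f$ we have $B=A+O(\tau)$. For small $\tau$ this matrix is invertible and has the required accuracy.

With the conventions $k_0=r_1$ and $\gamma_0=1$, the system $B\gamma=p(w_0)$ reads
$$\sum_{j\ge i}A'_{ij}\gamma_j=k_{i-1}\gamma_{i-1}\qquad(1\le i\le n).$$
Taking $i=n,n-1,\dots,1$ in turn gives $\gamma_i=k_{i-1}\gamma_{i-1}/(A_{ii}+O(\tau))$. Hence $0<\gamma_i<1$, and we have a frame. Its matrix in the basis $u$ is triangular, so its index is $K_1\cdots K_n$. ∎

**Lemma 4.** *For $0<\xi<1$ there is $M=M(n,s,\xi)$ with the following property. The interior of any parallelepiped $R$ in a closed cell contains at most $M$ disjoint windows, each of index at most $M$, whose complement in $R$ has $\mu\le\xi|R|^s$. Their boundaries can be made to avoid all $y_k$.*

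*Proof.* Use the Euclidean structure in which $R$ is the unit cube. Its unit ball lies in $R-R\subset[-\frac12,\frac12]^n$, so Lemma 3 applies.

For each orthonormal basis $f$, take the dissection of the unit cube given by Lemma 2(a). Select finitely many pieces $R_k$ so that the others contribute less than $\xi/2$. Shrink each selected piece slightly about its centre to $R_k'$. By Lemma 2(b), this can be done so that the following holds for some $\rho>0$. Any parallelepipeds $P_k$ whose centres and edges are within $2\rho$ of those of $R'_k$ satisfy
$$P_k\subset\operatorname{int}R_k,\qquad\sum_k\mu(R_k\setminus P_k)<\xi/2.$$

Let $A_k$ be the edge matrix of $R'_k$ in the basis $f$. For all bases $f'$ in a neighbourhood of $f$, the columns of $A_k$, read in $f'$, are within $\rho$ of the edges of $R_k'$. Finitely many of these neighbourhoods cover the orthogonal group.

Apply Lemma 3 to all the matrices $A_k$ belonging to this finite cover, with the least of the numbers $\rho$. These data depend only on $n,s,\xi$. The resulting basis lies in one of the neighbourhoods, so the corresponding $P_k$ can be chosen to be windows of bounded index. For almost every choice of centres their boundaries miss all $y_k$. ∎

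**Lemma 5.** *Let $U$ be a cell with finitely many closed parallelepipeds removed. Then $\{k:y_k\in U\}$ has a partition into rotations whose densities satisfy*
$$\sum d_j=|U|,\qquad \sum d_j^s\le C(n,s)\,\mu(U).$$

*Proof.* By Lemma 2, $\mu(U)<\infty$. Take $\xi=1/(8C_0)$ in Lemma 4, and put $U_0=U$.

Given $U_r$, find the first $y_k$ in it. Surround this point by a window $P\subset U_r$ of index at most $M$ whose boundary avoids the orbit. A translate of a window obtained from Lemma 4 for a small $R$ will do. Then $|P|^s\le\mu(U_r)$, and Lemma 2(b) gives $\mu(U_r\setminus P)\le C_0\mu(U_r)$.

Choose a dissection of $U_r\setminus P$ with $\sum|R|^s\le2C_0\mu(U_r)$. The interiors of its pieces lie in $U_r\setminus P$, because the complement of this set is the closure of its interior. Apply Lemma 4 to finitely many pieces, chosen so that the others contribute at most $\mu(U_r)/4$. Remove $P$ and the new windows to get $U_{r+1}$. Then
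$$\mu(U_{r+1})\le\tfrac12\mu(U_r),$$
and the windows removed at this step satisfy $\sum|P|^s\le(1+2MC_0)\mu(U_r)$.

Every orbit point in $U$ is eventually covered, and $|U_r|\to0$. By Lemma 1, a window of index $I\le M$ gives $I$ rotations of density $|P|/I$. Summing over $r$ finishes the proof. ∎

If $d_1\ge d_2\ge\cdots$ and $S=\sum d_j^s$, then $d_m\le(S/m)^{1/s}$. This gives Stechkin's inequality
$$\sum_{j>m}d_j\le d_m^{1-s}S\le S^{1/s}m^{1-1/s}. \tag{6}$$
Apply Lemma 5 to each cell with $s=1/(2-\delta)$, order all the rotations by density, and use (6). This proves the first assertion of Theorem 1.

### 3.3. Oblique windows and the proof of Theorem 2

In this subsection and the next, $n\ge2$. Call a window *$\eta$-oblique* if one of its facets has a unit normal at distance at least $\eta$ from all the vectors $\pm e_r$. The next proof uses a continuous analogue of Hadwiger's dissection invariants [12]. Invariants of Hadwiger's type were applied to bounded remainder sets in [8].

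**Lemma 6.** *If $m$ disjoint rotations leave density $\varepsilon$, and $0<\eta\le1$, then those with $\eta$-oblique windows have total density at most $C_1\sqrt{m\varepsilon/\eta}$. Here $C_1=C_1(n)\ge1$.*

*Proof.* For a unit vector $u$ put $g(u)=\min(1,\eta^{-1}\operatorname{dist}(u,\{\pm e_1,\dots,\pm e_n\}))$. For a polytope $K$ with outer unit normal $u$ put
$$H_r(K)=\int_{\partial K}g(u)\,x_ru_r\,dS,\qquad H=\sum_rH_r.$$
Since $g$ is even, a parallelepiped $P$ with normals $\pm u^1,\dots,\pm u^n$ has $H(P)=|P|\sum_ig(u^i)$. Thus $H(P)\ge0$ always, $H(P)\ge|P|$ if $P$ is $\eta$-oblique, and $H(Q)=0$ for a cell $Q$.

Suppose at most $m$ windows $P_j\subset\overline Q$ have disjoint interiors and leave volume $v$ uncovered. By (P) and Jensen's inequality, it suffices to prove
$$\Big|H_r(Q)-\sum_jH_r(P_j)\Big|\le C\sqrt{mv/\eta}. \tag{7}$$

On almost every line parallel to $e_r$, the windows leave gaps $[f^-,f^+]$ in $\overline Q$. We include gaps of length zero. Locally $f^\pm$ are affine functions of the other coordinates $x'$, and their graphs lie on facets. Let $g^\pm$ be the values of $g$ on these facets. Then
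$$H_r(Q)-\sum_jH_r(P_j)=\int\sum_{\text{gaps}}(g^+f^+-g^-f^-)\,dx'.$$
The unit normal of a graph is a $1$-Lipschitz function of its gradient, and $|g^+-g^-|\le1$. Therefore
$$|g^+f^+-g^-f^-|\le(f^+-f^-)+\eta^{-1/2}\sum_{i\ne r}|\partial_i(f^+-f^-)|^{1/2}.$$
The first term, summed over gaps and integrated, gives $v\le\sqrt{mv/\eta}$.

For the $i$-th remaining term, fix all coordinates except $x_i$ and $x_r$. The section is a square containing at most $m$ convex polygons with disjoint interiors and at most $2n$ vertices each. As a line parallel to $e_r$ sweeps the square, only boundedly many gaps change their bounding edges at each vertex. So the gaps form $O(m)$ trapezoids, some possibly degenerate.

A trapezoid of width $\ell$ whose upper and lower slopes differ by $\lambda$ has area at least $\lambda\ell^2/2$. By the Cauchy–Schwarz inequality, $\sum\ell\sqrt\lambda\le C\sqrt{mv'}$, where $v'$ is the uncovered area of the section. Integrating over the fixed coordinates and applying Cauchy–Schwarz again gives (7). ∎

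*End of the proof of Theorem 1.* Suppose finitely many disjoint rotations leave density zero. By Lemma 6, all their windows are coordinate boxes. An edge $b=-p(w)$ then has a zero coordinate, which forces $t(w)=0$. So $b$ is a nonzero integer vector, and the window cannot fit in a cell. The case $n=1$ follows from Theorem 4, proved independently below. ∎

*Proof of Theorem 2.* Take $h\in\mathbb Z^n$ with all entries odd. Take $\beta^0$ such that $h\cdot\beta^0\in\mathbb Z$, while $h'\cdot\beta^0\notin\mathbb Z$ for every integer vector $h'$ not parallel to $h$. As $h$ varies, such points $\beta^0$ are dense. Let $2\eta>0$ be the distance from $h/|h|$ to the vectors $\pm e_r$. Put
$$\widehat K=\int_Ke^{2\pi ih\cdot x}dx,\qquad Q=(0,\tfrac12)^n,\qquad c_h=|\widehat Q|=\prod_i\frac1{\pi|h_i|}.$$

Fix $m$. We claim the following for all nonresonant $\beta$ close enough to $\beta^0$. Every window $P$ in a closed cell with $T\le4m/c_h$ either is $\eta$-oblique or satisfies $|\widehat P|\le c_h|P|/4$.

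Otherwise take counterexamples with $\beta\to\beta^0$, and identify each lattice with $\mathbb Z^{n+1}$. The edges are bounded and $|P|\ge1/T$. Along a subsequence, $B$ therefore tends to an invertible matrix with columns $b_i^0$, and $\gamma$ converges. By (4), we may also assume that $w_0$ is a constant integer vector, and that each $w_i$ either is constant or has $t(w_i)\to\infty$ and $\gamma_i\to0$.

Let $J$ be the set of $i\ge1$ with $w_i$ constant. Pass to the limit in $p(w_0)+\sum\gamma_ip(w_i)=0$. We find that, for $\beta^0$, the span of $w_0$ and the $w_i$, $i\in J$, contains the time axis. By the choice of $\beta^0$, only one proper rational subspace does so, namely the hyperplane $h\cdot p=0$. There are thus two cases.

- If $|J|=n-1$, then $h$ is normal to a facet of the limit window. So $P$ is eventually $\eta$-oblique.
- If $|J|=n$, then the numbers $h\cdot b_i^0$ are integers, not all zero. So $\widehat P/|P|\to0$.

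Both cases are contradictions, and the claim follows.

Now take at most $m$ disjoint rotations for such a $\beta$. By (P),
$$c_h\le\varepsilon+\sum_{P_j\subset\overline Q}|\widehat P_j|/I_j.$$
Rotations of density less than $c_h/(4m)$ contribute at most $c_h/4$ to the sum. By the claim, so do the remaining ones that are not $\eta$-oblique. Lemma 6 gives $c_h/2\le\varepsilon+C_1\sqrt{m\varepsilon/\eta}$. Hence $E(m)\ge c'_h/m$, where $c'_h>0$ depends only on $h$.

Given $r$, choose for each $\beta^0$ some $m\ge r$ with $\varphi(m)\ge1/c_h'$. The corresponding neighbourhoods form a dense open set $G_r$. The nonresonant points of $\bigcap_rG_r$ form the required residual set. ∎

### 3.4. Proof of Theorem 3

Put $a=n(n-1)/(n+1)$. Then $\kappa=1+1/a$, which equals $5/2$ for $n=2$ and is less than $2$ for $n\ge3$. Constants may now depend on $\beta$ and on a small $\delta>0$.

*Lower bound.* Let at most $m$ disjoint rotations leave density $\varepsilon$. We have seen that $\varepsilon>0$. Put $\eta=16C_1^2m\varepsilon$. We may assume $\eta<\frac12$, since otherwise $\varepsilon\ge c/m$.

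Rotations with $\eta$-oblique windows have total density at most $\frac14$. So do those of density less than $1/(4m)$. Since $\varepsilon<\frac12$, some window $P$ is not $\eta$-oblique and has $T\le4m$. Let $u^i$ be its unit normal orthogonal to all $b_j$ with $j\ne i$.

Suppose two normals, say $u^1$ and $u^2$, are near the same axis. For a suitable sign, the width $|b_1\cdot u^1|=|b_1\cdot(u^1\pm u^2)|$ is at most $C\eta$. Hence $1/(4m)\le|P|\le C\eta$, which gives $\varepsilon\ge cm^{-2}$.

Otherwise the normals are near distinct axes, and each $b_i$ has $n-1$ coordinates of size $O(\eta)$. We have $b_i\equiv-t(w_i)\beta\pmod{\mathbb Z^n}$, and $t(w_i)\ge1$ because $b_i\notin\mathbb Z^n$. The first inequality in (3) gives
$$t(w_i)\ge c\,\eta^{-(n-1)/(1+\delta)}.$$
By (4), $\gamma_i\le4m/t(w_i)$ and $t(w_0)\le4m$. Apply (3) once more, with $k=t(w_0)$, and use $p(w_0)=B\gamma$:
$$c\,m^{-1-\delta}\le\big(Cm\,\eta^{(n-1)/(1+\delta)}\big)^n.$$
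Since $\delta$ is arbitrary, $\eta\ge m^{-1/a-o(1)}$. The two cases together give
$$E(m)\ge\min\big(cm^{-2},\,m^{-\kappa-o(1)}\big),$$
which is the stated lower bound for every $n\ge2$.

*Upper bound.* Let $\eta$ be small and put $X=\eta^{-\delta}$. We first show:

**(B)** *Every coordinate box in $\mathbb R^n\times\mathbb R$ with spatial sides $\rho_i\in[\eta^2,1]$ and volume $X$ meets $\Lambda$.*

The flatness theorem [13, Ch. VII] states that if a convex body misses a lattice, then some nonzero dual vector varies on the body by at most a constant depending on the dimension. For an empty box this gives $(h,j)\ne0$ with
$$|h_i|\le C/\rho_i,\qquad |j-h\cdot\beta|\le CX^{-1}\prod_i\rho_i.$$
For small $\eta$ this forces $h\ne0$. The product $\Pi=\prod\max(1,|h_i|)$ then satisfies $\Pi\le C\eta^{-2n}$ and $\Pi\langle h\cdot\beta\rangle\le C\eta^\delta$. This contradicts the second inequality in (3), taken with $\delta/(4n)$ in place of $\delta$. So (B) holds.

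Next we subdivide the $i$-th side of a cell. While the remaining length $r$ is at least $40n\eta$, use (B) to find $w\in\Lambda$ such that:

- the $i$-th coordinate $\ell$ of $-p(w)$ lies in $[r/4,r/2]$;
- its other coordinates lie in $[0,\eta]$;
- $0\le t(w)\le4X\eta^{1-n}/r\le2X\eta^{1-n}/\ell$.

Cut off an interval of length $\ell+n\eta$ and attach $w$ to it. The process stops after $O(\log(1/\eta))$ steps.

Consider a product of $n$ such intervals, with vectors $w_i$ and lengths $\ell_i\ge10n\eta$, and put $V=\prod\ell_i$. Then $B=\operatorname{diag}(\ell_i)(\mathrm{Id}+F)$, where $F$ is nonnegative with row sums at most $\frac1{10}$. A translate of $B[0,1]^n$ fits in the interior of the product and leaves volume $O(\eta)$ uncovered.

Put $g=\eta^{(n-1)/(n+1)}$. By (B) there is $w_0\in\Lambda$ with
$$p(w_0)\in\prod_i[g\ell_i,2g\ell_i],\qquad1\le t(w_0)\le1+Xg^{-n}/V.$$
The vector $\gamma=B^{-1}p(w_0)$ is within $2g/9$ of $[g,2g]^n$ in the maximum norm. So $0<\gamma_i<3g<1$, and we have a frame. By (4) its index satisfies
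$$I\le CX\big(g^{-n}+g\eta^{1-n}\big)=2CX\eta^{-a}.$$

For small $\eta$, all these windows together give at most $\eta^{-a-2\delta}$ disjoint rotations. By Lemma 2(b), the part $U$ that they leave in a cell has $\mu(U)\le C\eta^s\log^n(1/\eta)$.

Given a large $m$, choose $\eta$ so that $\eta^{-a-2\delta}=m/2$. Apply Lemma 5 to the sets $U$ and keep the $\lfloor m/2\rfloor$ densest new rotations. By (6),
$$E(m)\le C\,\eta\,\log^{2n}(1/\eta)\,m^{1-1/s}.$$
Letting $\delta\to0$ and $s\to\frac12$ gives $E(m)\le m^{-\kappa+o(1)}$. ∎

### 3.5. Proof of Theorem 4

We may assume $0<\beta<1$. Let $a_k$ be the partial quotients of $\beta$ and $p_k/q_k$ its convergents. Put
$$c_k=(q_k\beta-p_k,\,q_k)\in\Lambda,\qquad c_{-1}=(-1,0),\qquad\eta_k=|p(c_k)|.$$
The signs of $p(c_k)$ alternate. For $k\ge0$ we have the standard relations
$$\eta_{k-1}=a_{k+1}\eta_k+\eta_{k+1},\qquad\eta_k<1/q_{k+1},\qquad q_{k+2}\ge2q_k,\qquad\eta_{k+2}\le\eta_k/2.$$

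*Upper bound.* For $k\ge0$ and $0\le j<a_{k+1}$, the pair $w_0=c_k$, $w_1=c_{k-1}+jc_k$ is a frame of index $1$. Its windows have length $\eta_{k-1}-j\eta_k$. The set of all these lengths contains $\eta_k$ and $\eta_{k-1}$, and between them its gaps are at most $\eta_k$.

Fill each of the two cells from the left with adjacent intervals, closed on the left and open on the right. Each time, use the largest of these lengths that is strictly less than the remaining length $r$. If $\eta_k<r\le\eta_{k-1}$, the new remainder lies in $(0,\eta_k]$. So after $k$ steps it is at most $\eta_{k-1}\le1/q_k$.

The intervals cover the cells, and each gives one rotation by Lemma 1. Listing them alternately from the two cells gives the required partition.

*Lower bound.* We first show that a window of length $\ell$ and index $I$ satisfies
$$\sum_{k\ge0}\langle q_k\ell\rangle\le13I. \tag{8}$$
Write $T_i=t(w_i)$, so that $I=\ell(T_0+\gamma T_1)$. Since $\det(c_k,w_1)$ is an integer,
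$$\langle q_k\ell\rangle\le\min(\tfrac12,\ q_k\ell,\ \eta_kT_1).$$
The terms with $q_k\ell\le1$ sum to at most $4$. So do those with $\eta_kT_1\le1$.

For any other $k$, the inequality $q_k\eta_k<1$ gives $q_k<T_1$ and $\eta_k<\ell$. Hence $q_k\gamma\ell$ and $\eta_kT_0$ are both at most $I$. Their sum is at least $|\det(c_k,w_0)|$, which is a positive integer for all but at most one $k$. Apart from that exception, one of the two numbers lies in $[\frac12,I]$. Each does so for at most $2\log_2I+4$ values of $k$. The sum in (8) is therefore at most $8+\frac12(4\log_2I+9)\le13I$.

Now take at most $m$ disjoint rotations, with window lengths $\ell_j$, that leave density $\varepsilon$. In each cell, the retained lengths and the uncovered length add up to $\frac12$. If $q_k$ is odd, then $\langle q_k/2\rangle=\frac12$. Use the subadditivity of $\langle\cdot\rangle$, add over the two cells, and average by (P). This gives
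$$1\le q_k\varepsilon+\sum_j\frac{\langle q_k\ell_j\rangle}{I_j}.$$

Since $q_0=1$ and consecutive denominators are coprime, at least $26m+1$ of the numbers $q_0,\dots,q_{52m}$ are odd. If $\varepsilon\le1/(2q_{52m})$, summing over these and using (8) gives $(26m+1)/2\le13m$, which is false. ∎
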